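\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
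\DeclareMathOperator{\ldimh}{\underline{dim}_H}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Multifractal Formalism for Dominated Planar Self-Affine Sets without Projection Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasi-Bernoulli measures on strongly separated dominated planar self-affine sets with more than one Furstenberg direction. Assuming nothing about projections, we compute the $L^q$-spectrum for $0<q<q_0$ and determine exactly for which of these $q$ the multifractal formalism holds. The threshold $q_0>1$ is explicit. It is infinite under a non-concentration condition on the matrices, but it cannot be removed in general. The proof rests on an $L^q$ projection theorem, which also gives absolutely continuous projections for self-affine measures of dimension greater than one.
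\end{abstract}

\section{Introduction}

Let $\fii_1,\ldots,\fii_N$ be invertible affine contractions of $\R^2$ with linear parts $A_1,\ldots,A_N$, and let $X=\bigcup_i\fii_i(X)$ be their self-affine set. For a measure $\mu$ on $X$, consider the level sets of the local dimension,
\[
 X(\mu,s)=\Bigl\{x\in X:\dimloc(\mu,x)=\lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s\Bigr\},
\]
and the \emph{$L^q$-spectrum}
\[
 \tau(\mu,q)=\liminf_{r\downarrow0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},
\]
where the supremum runs over packings centered in the support. The \emph{multifractal formalism holds at $s$} if $\dimh(X(\mu,s))=\inf_{q\in\R}\{qs-\tau(\mu,q)\}$.

The following assumptions are in force throughout the paper; the terminology is recalled in Section \ref{sec:thermo}.
\begin{quote}
\emph{The set $X$ is dominated, the sets $\fii_i(X)$ are pairwise disjoint, the set $X_F$ of Furstenberg directions is not a singleton, and $\mu$ is a fully supported quasi-Bernoulli measure on $X$.}
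\end{quote}
Write $\alpha_1(\iii)\ge\alpha_2(\iii)$ for the singular values of the matrix product $A_\iii$, $\fii^s$ for the singular value function, and $P$ for the pressure. Falconer \cite{Falconer} introduced the \emph{symbolic $L^q$-spectrum} $\tau(q)=(q-1)s_q$, where $P(\mu^q(\fii^{s_q})^{1-q})=0$. He showed that it is the $L^q$-spectrum for $1<q\le2$ and almost all translations, when $\|A_i\|<\frac12$. Barral and Feng \cite{BF1} verified the formalism on part of the spectrum, again for almost all translations. For a given system, the closest earlier result is the following.

\begin{theorem}[Batsis--K\"aenm\"aki--Kempton \cite{BKK}]\label{thm:BKK}
Let $0<q\ne1$. The identity
\begin{equation}\label{eq:BKK}
 \dimh(X(\mu,\tau'(q)))=q\tau'(q)-\tau(q)
\end{equation}
holds in each of the following cases:
\begin{enumerate}[(1)]
\item $s_q$ and $q\tau'(q)-\tau(q)$ lie in $(0,1)$, and for every $V\in X_F$ the sets $\proj_{V^\bot}(\conv(\fii_i(X)))$ are pairwise disjoint;
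\item $s_q$ and $q\tau'(q)-\tau(q)$ lie in $(1,2)$, and the measures $(\proj_{V^\bot})_*\mu$, $V\in X_F$, have uniformly bounded densities.
\end{enumerate}
\end{theorem}

Our aim is to find out what is true without the two hypotheses on projections. The answer requires a correction to Falconer's formula. Define $T(q)$ by $P(\mu^q\alpha_1^{-T(q)})=0$, put
\[
 \theta(q)=\begin{cases}\max\limits_{q\le p\le1}\frac qp(T(p)+1)-1,&\text{if }0<q\le1,\\ \min\{q-1,T(q)\},&\text{if }q\ge1,\end{cases}
\]
and define $\ttau(q)$ by
\begin{equation}\label{eq:ttau}
 P(\Psi_q)=0,\qquad\text{where}\quad\Psi_q=\mu^q(\alpha_2/\alpha_1)^{\theta(q)}\alpha_2^{-\ttau(q)}.
\end{equation}
The function $\theta$ has the same form as the $L^q$-spectrum of an exponentially separated self-similar measure on the line; see \cite{BF2,Shmerkin}. We note that $T'(1)>1$ precisely when the Lyapunov dimension of $\mu$ exceeds one.

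Next, let $\beta$ be the supremum of those $d\ge0$ for which there is $C>0$ with
\begin{equation}\label{eq:beta}
 \limsup_{n\to\infty}\frac1n\log\sup_{V,W\in X_F}\sum_{\substack{|\iii|=n\\ \sphericalangle(A_\iii^{-1}V,W)\le e^{-Cn}}}\mu([\iii])\alpha_1(\iii)^{-d}<0,
\end{equation}
and set $q_0=\sup\{q\ge1:\theta(q)\le q\beta\}$. This threshold does not depend on the translations.

\begin{prop}\label{prop:q0}
We always have $\beta>0$ and $q_0>1$. Moreover, $q_0=\infty$ for every $\mu$ if, for each $\eps>0$, there is $C>0$ such that
\begin{equation}\label{eq:NC}
 \sup_{V,W\in X_F}\#\{\iii:|\iii|=n,\ \sphericalangle(A_\iii^{-1}V,W)\le e^{-Cn}\}\le e^{\eps n}
\end{equation}
for all large $n$. This is the case if the sets $A_i^{-1}X_F$ are pairwise disjoint, and also if the $A_i$ have algebraic entries and freely generate a free subgroup of $PGL_2(\R)$.
\end{prop}

Our main result is the following, in which $\ttau'_+$ is the right derivative.

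\begin{theorem}\label{thm:main}
We have $\tau(\mu,q)=\ttau(q)$ for all $0<q<q_0$. If moreover $q\ne1$ and $s=\ttau'_+(q)$, then the multifractal formalism holds at $s$, that is,
\[
 \dimh(X(\mu,s))=qs-\ttau(q),
\]
unless
\begin{equation}\label{eq:window}
 q>1,\qquad T(q)>q-1,\qquad\text{and}\qquad qs-\ttau(q)<1.
\end{equation}
If \eqref{eq:window} holds, then $\dimh(X(\mu,s))<qs-\ttau(q)$ and the formalism fails at $s$.
\end{theorem}

In the ranges considered in Theorem \ref{thm:BKK}, this reads as follows.

\begin{cor}\label{cor:BKK}
Let $0<q<q_0$ and $q\ne1$, and suppose that $s_q$ and $q\tau'(q)-\tau(q)$ both lie in $(0,1)$ or both lie in $(1,2)$. Then \eqref{eq:BKK} holds, except when $q<1$ and $T'(1)<1<s_q$, in which case it is false.
\end{cor}

Barral and Feng \cite[Remark 1.5]{BF1} observed that Falconer's formula can fail for $q<1$ and asked for the right one; \eqref{eq:ttau} provides it in our setting. Some restriction on $q>1$ is unavoidable, even arbitrarily close to $1$.

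\begin{prop}\label{prop:example}
Let $Q\in(1,2)$ and let $I$ be either $(0,1)$ or $(1,2)$. There are $X$, $\mu$, and $q$ arbitrarily close to $Q$ such that $s_q$ and $q\tau'(q)-\tau(q)$ lie in $I$ and $\dimh(X(\mu,\tau'(q)))>q\tau'(q)-\tau(q)$.
\end{prop}

Theorem \ref{thm:main} is derived from a projection theorem.

\begin{theorem}\label{thm:proj}
Let $1<q<q_0$. Then $\tau((\proj_{V^\bot})_*\mu,q)=\min\{q-1,T(q)\}$ for every $V\in X_F$. If $\mu$ is a Bernoulli measure, then the following also hold:
\begin{enumerate}[(1)]
\item If $T(q)>q-1$, then the measures $(\proj_{V^\bot})_*\mu$, $V\in X_F$, have densities uniformly bounded in $L^q$.
\item If $T'(1)>1$, then $(\proj_{V^\bot})_*\mu$ is absolutely continuous for every line $V$ that is not invariant under all the $A_i$.
\end{enumerate}
\end{theorem}

The Hausdorff dimension of these projections is known from \cite{BHR}; see also \cite{BKKol}. Algom, Rodriguez Hertz, and Wang \cite{ARHW} recently proved that all projections of a strongly irreducible and proximal self-affine measure are absolutely continuous if its correlation dimension and the Frostman dimension of its Furstenberg measure sum to more than two. They need neither domination nor separation. Under those two assumptions, Theorem \ref{thm:proj}(2) lowers the threshold to the optimal one, namely that $\mu$ has dimension greater than one. For $L^q$ dimensions of projections of self-similar measures, see \cite{Shmerkin,SU}.

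As in Shmerkin's work \cite{Shmerkin}, we show that an $L^q$ exponent smaller than expected would improve itself, and, like Shmerkin and Usuki \cite{SU}, we use the worst exponent in the family. The source of the improvement is different. Cylinders that overlap in the projection lie at different heights on a line, so a small change of direction shifts them by different amounts. A fractal uncertainty principle, proved by the method of Dyatlov and Jin \cite{DJ}, turns this into cancellation at high frequencies. The use of such near-orthogonality to get densities goes back to Tsujii \cite{Tsujii}.

We do not treat $q\le0$ or $q\ge q_0$, and we do not determine the value of $\dimh(X(\mu,s))$ in the case \eqref{eq:window}.

Sections \ref{sec:thermo} and \ref{sec:symbolic} contain the preliminaries and the symbolic computations. The uncertainty principle is proved in Section \ref{sec:FUP} and applied to projections in Section \ref{sec:proj}. The level sets are studied in Section \ref{sec:MF}.

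\section{Thermodynamic Formalism}\label{sec:thermo}

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants may depend on the system, the measures, and fixed auxiliary parameters, but never on words, directions, or scales.

\subsection{Shift Space}

Let $\Sigma=\{1,\ldots,N\}^\N$, let $\Sigma_n$ be the set of words of length $n$, and let $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$. For $\iii=i_1\cdots i_n$, put $\fii_\iii=\fii_{i_1}\circ\cdots\circ\fii_{i_n}$, $A_\iii=A_{i_1}\cdots A_{i_n}$, $\iii^-=i_1\cdots i_{n-1}$, and $\roo(\iii)=\alpha_2(\iii)/\alpha_1(\iii)$. We identify $\Sigma$ with $X$ and the cylinder $[\iii]$ with $\fii_\iii(X)$, and we abbreviate $\mu(\iii)=\mu([\iii])$. If $\iii$ and $\jjj$ are incomparable, with longest common prefix $\iii\wedge\jjj$, then strong separation gives
\begin{equation}\label{eq:sep}
 \dist(\fii_\iii(X),\fii_\jjj(X))\gtrsim\alpha_2(\iii\wedge\jjj).
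\end{equation}
For $k\in\{1,2\}$ and $0<r<1$, let $\SSS_k(r)=\{\iii:\alpha_k(\iii)\le r<\alpha_k(\iii^-)\}$, and let $\SSS_k(1)$ consist of the empty word. The corresponding cylinders partition $\Sigma$, and $\alpha_k\asymp r$ on $\SSS_k(r)$.

A function $\phi\colon\Sigma_*\to(0,\infty)$ is \emph{almost-multiplicative} if $\phi(\iii\jjj)\asymp\phi(\iii)\phi(\jjj)$. The measure $\mu$ is \emph{quasi-Bernoulli} if $\iii\mapsto\mu(\iii)$ is almost-multiplicative, and then $\mu|_{[\iii]}\asymp\mu(\iii)(\fii_\iii)_*\mu$. We denote by $\mu^{(L)}$ the Bernoulli measure on the alphabet $\Sigma_L$ with weights $\mu(\iii)$. The $L$-th iterate of the system, equipped with $\mu^{(L)}$, satisfies our standing assumptions and has the same $X_F$. With $C$ independent of $L$,
\begin{equation}\label{eq:block}
 C^{-n}\le\mu^{(L)}(\iii)/\mu(\iii)\le C^n,\qquad\iii\in\Sigma_{nL}.
\end{equation}

\subsection{Domination}

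The system is \emph{dominated} if $\roo(\iii)\lesssim e^{-c|\iii|}$ for some $c>0$. Equivalently \cite{BoG}, there is a finite union $\CC\subsetneq\RP$ of closed intervals that every $A_i$ maps into its interior. Let $Y=\overline{\RP\setminus\CC}$. The set of \emph{Furstenberg directions} is $X_F=\bigcap_n\bigcup_{\iii\in\Sigma_n}A_\iii^{-1}Y$, and it satisfies $X_F=\bigcup_iA_i^{-1}X_F$. The functions $\alpha_1$ and $\alpha_2$ are almost-multiplicative, and $|A_\iii e|\asymp\alpha_1(\iii)$ for unit vectors $e$ with direction in $\CC$; see \cite[Lemma 2.2]{BoM}.

Rotate so that $e_1=(1,0)$ points into the interior of $\CC$. Each $V\in Y$ is then the kernel of
\[
 P_v(x)=x_1+vx_2
\]
for a unique $v$, and we regard $X_F\subset Y$ as compact subsets of $\R$. Put $\mu_v=(P_v)_*\mu$. Up to a bounded change of scale, this is $(\proj_{V^\bot})_*\mu$. Let $v_\iii$ be the parameter of $A_\iii^{-1}V$, so that $(v_\iii)_\jjj=v_{\iii\jjj}$ and $P_v\circ A_\iii=\lambda_\iii(v)P_{v_\iii}$ for a scalar $\lambda_\iii(v)$. For $v,v'\in Y$,
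\begin{equation}\label{eq:dom}
 |\lambda_\iii(v)|\asymp\alpha_1(\iii),\qquad|A_\iii(-v_\iii,1)|\asymp\alpha_2(\iii),\qquad|v_\iii-v'_\iii|\asymp\roo(\iii)|v-v'|.
\end{equation}
Indeed, $\lambda_\iii(v)=P_v(A_\iii e_1)$, and the direction of $A_\iii e_1$ stays away from $Y$. The other two relations follow from the identities
\[
 A_\iii(-v_\iii,1)=\frac{\det A_\iii}{\lambda_\iii(v)}(-v,1),\qquad v_\iii-v'_\iii=\frac{(v-v')\det A_\iii}{\lambda_\iii(v)\lambda_\iii(v')}.
\]
Expanding $A_\iii^{-1}(x-z)$ in the basis $e_1,(-v_\iii,1)$, we obtain
\begin{equation}\label{eq:geom}
 |P_v(x-z)|\lesssim|x-z|\lesssim|P_v(x-z)|+\alpha_2(\iii),\qquad x,z\in\fii_\iii(X).
\end{equation}
Together with \eqref{eq:sep}, this yields the estimate of Falconer and Kempton \cite{FK}: there are $c,C>0$ such that, for $x\in X$ and $v\in X_F$,
\begin{equation}\label{eq:ball}
 \mu(B(\fii_\iii x,c\alpha_2(\iii)))\lesssim\mu(\iii)\,\mu_{v_\iii}(B(P_{v_\iii}x,2\roo(\iii)))\lesssim\mu(B(\fii_\iii x,C\alpha_2(\iii))).
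\end{equation}

\subsection{Equilibrium States}

For an almost-multiplicative $\phi$ and a shift-invariant probability measure $\nu$, let
\[
 P(\phi)=\lim_{n\to\infty}\frac1n\log\sum_{\iii\in\Sigma_n}\phi(\iii),\qquad\Lambda(\phi,\nu)=\lim_{n\to\infty}\frac1n\sum_{\iii\in\Sigma_n}\nu(\iii)\log\phi(\iii),
\]
and let $h(\nu)$ be the entropy. We use the following standard facts; see \cite{Barreira,Mummert} and \cite[\S\S2--3]{BKK}. We have $P(\phi)=\max_\nu\{h(\nu)+\Lambda(\phi,\nu)\}$. The maximum is attained by a unique measure, the \emph{equilibrium state}, which is ergodic and satisfies $\nu(\iii)\asymp e^{-|\iii|P(\phi)}\phi(\iii)$. In particular, if $P(\phi)=0$, then the sum of $\phi$ over any partition of $\Sigma$ into cylinders is $\asymp1$. By convexity and uniqueness, $(t_j)\mapsto P(\prod_j\phi_j^{t_j})$ is continuously differentiable, with partial derivatives $\Lambda(\phi_j,\nu)$ at the corresponding equilibrium state.

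Taking $\phi=\mu$, we see that $\mu$ is comparable to an invariant measure. We may therefore assume that $\mu$ is invariant. We write
\[
 h=h(\nu),\qquad H=-\Lambda(\mu,\nu)\ge h,\qquad\chi_k=-\Lambda(\alpha_k,\nu),
\]
indicating $\nu$ only when necessary. Note that $0<\chi_1<\chi_2$.

\section{Symbolic Spectrum}\label{sec:symbolic}

Let $\nu_p$ be the equilibrium state for $\mu^p\alpha_1^{-T(p)}$. The function $T(p)=\min_\nu(pH-h)/\chi_1$ is concave and continuously differentiable, $T(1)=0$, and
\[
 T'(p)=\frac{H(\nu_p)}{\chi_1(\nu_p)},\qquad g(p):=pT'(p)-T(p)=\frac{h(\nu_p)}{\chi_1(\nu_p)}.
\]
On $[0,\infty)$, the function $g$ is continuous and non-increasing. Let
\[
 p_*=\sup(\{0\}\cup\{p\in[0,1]:g(p)>1\}),\qquad a=\frac{T(p_*)+1}{p_*}\quad\text{if }p_*>0.
\]
The derivative of $(T(p)+1)/p$ is $(g(p)-1)/p^2$. Hence $\theta=T$ on $[p_*,1]\setminus\{0\}$, while $\theta(q)=aq-1>T(q)$ for $0<q<p_*$. If $p_*=1$, then $a=1$. If $0<p_*<1$, then $g(p_*)=1$ and $T'(p_*)=a$. In both cases
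\begin{equation}\label{eq:a}
 T'(p_*)-g(p_*)=a-1.
\end{equation}

Let $\nu$ be the equilibrium state for $\Psi_q$. Implicit differentiation of \eqref{eq:ttau} and the identity $h+\Lambda(\Psi_q,\nu)=0$ give, for every $q>0$,
\begin{equation}\label{eq:deriv}
 \ttau'_+=\frac{H+\theta'_+(\chi_2-\chi_1)}{\chi_2},\qquad q\ttau'_+-\ttau=\frac{h+(q\theta'_+-\theta)(\chi_2-\chi_1)}{\chi_2}.
\end{equation}

\begin{lemma}\label{lem:regimes}
Let $0<q\ne1$, $s=\ttau'_+(q)$, and $f=qs-\ttau(q)$, and let $\nu$ be the equilibrium state for $\Psi_q$.
\begin{enumerate}[(I)]
\item If $p_*\le q<1$, or if $q>1$ and $T(q)\le q-1$, then $s=H/\chi_1$ and $f=h/\chi_1\le1$.
\item In all other cases $p_*>0$ and
\[
 s=\frac{H+a(\chi_2-\chi_1)}{\chi_2},\qquad f=1+\frac{h-\chi_1}{\chi_2}.
\]
Furthermore, $h<\chi_1$ if and only if \eqref{eq:window} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (I), we have $\theta=T$ on a right neighborhood of $q$; for $q>1$ this follows from concavity. There $\ttau=T$, and so $\nu=\nu_q$, $s=T'(q)$, and $f=g(q)$. If $q<1$, then $g(q)\le1$ by the choice of $p_*$. If $q>1$, then $(q-1)h\le qH-h=T(q)\chi_1\le(q-1)\chi_1$.

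In case (II) with $q>1$, concavity gives $g(1)=T'(1)>1$, so $p_*=a=1$. Thus throughout case (II) we have $\theta(p)=ap-1$ near $q$, and the formulas follow from \eqref{eq:deriv}. It remains to check that $h>\chi_1$ when $q<p_*$. As $\theta(q)>T(q)$, we have $P(\mu^q\alpha_1^{-\theta(q)})>0$ and hence $\ttau(q)<\theta(q)$. Inserting this into $h+\Lambda(\Psi_q,\nu)=0$, and then using the variational principle for $T(p_*)$, we get
\[
 q(H-a\chi_1)<h-\chi_1\le p_*(H-a\chi_1).
\]
Since $q<p_*$, all three terms are positive.
\end{proof}

For $v\in X_F$ and $0<r\le1$, put
\[
 S_q(v,r)=\sum_{j\in\mathbb Z}\mu_v([jr,(j+1)r))^q.
\]

\begin{lemma}\label{lem:trivial}
We have $S_q(v,r)\lesssim r^{\theta(q)}$ if $0<q\le1$, and $S_q(v,r)\gtrsim r^{\theta(q)}$ if $q\ge1$.
\end{lemma}

\begin{proof}
The projection of a cylinder in $\SSS_1(r)$ meets boundedly many of the intervals, and $\sum_{\iii\in\SSS_1(r)}\mu(\iii)^q\asymp r^{T(q)}$. Hence $S_q\lesssim r^{T(q)}$ for $q\le1$, and the reverse holds for $q\ge1$. Only $O(1/r)$ intervals carry mass, so H\"older's inequality gives $S_q\lesssim r^{q/p-1}S_p^{q/p}$ for $q\le p\le1$, and $S_q\gtrsim r^{q-1}$ for $q\ge1$.
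\end{proof}

The ratio $\theta(q)/q$ is non-decreasing on $[1,\infty)$, since $T(q)/q=\min_\nu(H-h/q)/\chi_1$. Therefore $\theta(q)\le q\beta$ for all $1\le q<q_0$.

\begin{proof}[Proof of Proposition \ref{prop:q0}]
As $X_F$ is not a singleton, there are $L$ and $\jjj_1,\jjj_2\in\Sigma_L$ for which $A_{\jjj_1}^{-1}X_F$ and $A_{\jjj_2}^{-1}X_F$ are disjoint. Let $\WW\subset\Sigma_n$ be the set of words summed over in \eqref{eq:beta}. If two of them ended in $\jjj_1\kkk$ and $\jjj_2\kkk$, then by \eqref{eq:dom} their directions would differ by $\gtrsim\roo(\kkk)$. This is impossible for large $C$ and $n$. So when the words of $\WW$ are read from the right in blocks of length $L$, at least one of $\jjj_1,\jjj_2$ is excluded at every step. Since $\mu$ is invariant and quasi-Bernoulli, $\sum_{\iii\in\WW}\mu(\iii)\le(1-c)^{\lfloor n/L\rfloor}$ for some $c>0$. Thus $\beta>0$, and $q_0>1$ because $\theta(q)\le q-1$.

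Assume \eqref{eq:NC}, and let $q>1$ and $0\le d<T(q)/q$. As $\mu(\iii)^q\alpha_1(\iii)^{-T(q)}\lesssim1$, the terms in \eqref{eq:beta} are uniformly exponentially small. Hence $d\le\beta$. It follows that $T(q)\le q\beta$ for all $q>1$, so $q_0=\infty$.

If the sets $A_i^{-1}X_F$ are pairwise disjoint, then the first argument shows that $\#\WW\le1$. In the algebraic case we use a commutator argument of the kind found in \cite{BG}. Fix $\iii\in\WW$ and let $M_\jjj=A_\iii A_\jjj^{-1}$ for $\jjj\in\WW$. These matrices have norm $e^{O(n)}$ and move $V$ by at most $e^{O(n)-Cn}$, where $O(n)$ does not depend on $C$. In an orthonormal basis adapted to $V$, they are thus within $e^{O(n)-Cn}$ of being triangular, and so
\[
 |\det(M_\jjj M_\kkk-M_\kkk M_\jjj)|\le e^{O(n)-Cn}.
\]
This determinant is an integer polynomial of degree $O(n)$ and height $e^{O(n)}$ in the entries of the $A_i^{\pm1}$. By Liouville's inequality it vanishes if $C$ is large. Then $M_\jjj$ and $M_\kkk$ share a complex eigenvector and generate a solvable group, so they commute in our free group. All the $M_\jjj$ therefore lie in one cyclic subgroup. They are distinct and have word length at most $2n$, whence $\#\WW\le4n+1$.
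\end{proof}

\section{Fractal Uncertainty Principle}\label{sec:FUP}

The result of this section is a variant of the theorem of Dyatlov and Jin \cite{DJ}, and Step 2 below follows their argument. The difference is that neither measure is regular. One of them satisfies a Frostman bound at a single scale, and the other is only dominated, with a small exponential loss, by weights that branch at every scale.

A \emph{$(C_0,\delta,c)$-tree of depth $n$} consists of a finite set $U\subset\R$, successively finer partitions $\QQ_0=\{U\},\QQ_1,\ldots,\QQ_n$ of $U$, the last one into singletons, and positive weights $\omega(Q)$ on the disjoint union of the $\QQ_j$. We require the following:
\begin{itemize}
\item the members of $\QQ_j$ have diameter at most $C_0\delta^j$ and mutual distances at least $\delta^j/C_0$;
\item $\omega(U)=1$, and the children $Q'\in\QQ_{j+1}$ of each $Q\in\QQ_j$ satisfy $\sum_{Q'}\omega(Q')\le\omega(Q)$ and $\omega(Q')\le\delta^c\omega(Q)$.
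\end{itemize}

\begin{prop}\label{prop:FUP}
Let $C_0\ge1$ and $0<b,c<1$, and put $G=\lceil12/b\rceil$ and $\eps_1=bc/(24G)$. For every sufficiently small $\delta$ with $1/\delta\in\N$, there is $\eps_2>0$ such that the following holds for all large multiples $n$ of $G$. Take a $(C_0,\delta,c)$-tree of depth $n$ and weights $\sigma_u>0$ with
\[
 \sum_{u\in U}\sigma_u\le1,\qquad\sigma_u\le\delta^{-\eps_1n}\omega(\{u\}).
\]
Let $\kappa$ be a measure of mass at most one, supported on an interval of length $\delta^{G-n}$, which gives mass at most $\delta^{bn}$ to each unit interval. Then, for all $f_u\in\mathbb C$,
\[
 \int\Bigl|\sum_{u\in U}\sigma_uf_ue^{ivu}\Bigr|^2\dd\kappa(v)\le\delta^{\eps_2n}\sum_{u\in U}\sigma_u|f_u|^2.
\]
\end{prop}

\begin{proof}
Write $k=n/G$ and $d=\delta^G$.

\emph{Step 1: most nodes branch.} Call $Q$ \emph{heavy} if it has a child $Q'$ with $\sigma(Q')>(1-\delta^c)\sigma(Q)$. By the Cauchy--Schwarz inequality,
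\[
 \sum_{Q'}\sqrt{\sigma(Q')\omega(Q')}\le\sqrt{\sigma(Q)\omega(Q)},
\]
where the sum is over the children of $Q$. If $Q$ is heavy, then treating its dominant child separately improves this by the factor $2\delta^{c/2}\le\delta^{c/3}$. Let $n_1(u)$ be the number of $j<k$ for which the member of $\QQ_{Gj}$ containing $u$ is heavy. Iteration gives $\sum_u\sqrt{\sigma_u\omega(\{u\})}\,\delta^{-cn_1(u)/3}\le1$. Since $\sigma_u\le\delta^{-\eps_1n/2}\sqrt{\sigma_u\omega(\{u\})}$, we get
\[
 \sigma(\{u:n_1(u)>bk/8\})\le\delta^{-\eps_1n/2+bck/24}=\delta^{\eps_1n/2}.
\]
By Cauchy--Schwarz, the part of the sum coming from these $u$ satisfies a bound of the required form. So we may assume that $f_u=0$ whenever $n_1(u)>bk/8$.

\emph{Step 2: the gain at a branching node.} Let $\JJ_j$ be the grid of intervals of length $d^{1-j}$. For $Q\in\QQ_{Gj}$ and $J\in\JJ_j$, fix $u_Q\in Q$ and define
\[
 F_Q(v)=\frac1{\sigma(Q)}\sum_{u\in Q}\sigma_uf_ue^{iv(u-u_Q)},\qquad M(Q,J)=\sup_J\max\Bigl\{|F_Q|,\frac{|F_Q'|}{4C_0d^j}\Bigr\}.
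\]
Fix $j<k$, $Q\in\QQ_{Gj}$, and $\hat J\in\JJ_{j+1}$. Let $R$ range over the members of $\QQ_{G(j+1)}$ inside $Q$; there are at most $2C_0^2/d$ of them. Put
\[
 w_R=\frac{\sigma(R)}{\sigma(Q)},\qquad z_R(v)=e^{iv(u_R-u_Q)}F_R(v),\qquad E^2=\sum_Rw_RM(R,\hat J)^2.
\]
As $F_Q=\sum_Rw_Rz_R$, on $\hat J$ we have $|F_Q|\le E$ and $|F_Q'|\le(C_0d^j+4C_0d^{j+1})E\le2C_0d^jE$. Hence $M(Q,J)\le E$ for every $J\in\JJ_j$ inside $\hat J$.

Let $w_0=\delta^cd/(2C_0^2)$ and $\gamma=w_0d^2$. We claim that if $Q$ is not heavy, then
\begin{equation}\label{eq:gain}
 M(Q,J)^2\le(1-\gamma)E^2
\end{equation}
for all but at most $\delta^{-2}$ of these $J$. We call the remaining $J$ \emph{exceptional} for $Q$. The derivative term is at most $E/2$, so it suffices to cover $Z=\{v\in\hat J:|F_Q(v)|^2>(1-\gamma)E^2\}$.

Since $Q$ is not heavy, there are $R_1,R_2$ in different children of $Q$ with $w_{R_1},w_{R_2}\ge w_0$. The difference $\Delta=u_{R_1}-u_{R_2}$ satisfies $\delta d^j/C_0\le|\Delta|\le C_0d^j$. For $v\in Z$,
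\[
 \sum_Rw_R\bigl(M(R,\hat J)^2-|z_R(v)|^2\bigr)+\sum_Rw_R|z_R(v)-F_Q(v)|^2=E^2-|F_Q(v)|^2<\gamma E^2,
\]
and all terms on the left are non-negative. Thus, for $R\in\{R_1,R_2\}$, we have $|z_R(v)-F_Q(v)|\le dE$ and $M(R,\hat J)\le2E$. The latter shows that $F_R$ varies by at most $8C_0dE$ on $\hat J$. Consequently, for $v,v'\in Z$,
\[
 |F_Q(v')-e^{i(v'-v)(u_R-u_Q)}F_Q(v)|\le10C_0dE,\qquad R\in\{R_1,R_2\}.
\]
As $|F_Q(v)|\ge E/2$, it follows that $|e^{i(v'-v)\Delta}-1|\le40C_0d$. Also $|(v'-v)\Delta|\le C_0$. So $Z$ is covered by $O(C_0)$ intervals of length $O(C_0^2d^{1-j}/\delta)$, and the claim holds for small $\delta$.

\emph{Step 3: counting.} Let $n_2(u,v)$ be the number of $j<k$ such that the member $Q$ of $\QQ_{Gj}$ containing $u$ is not heavy and the member of $\JJ_j$ containing $v$ is not exceptional for $Q$. At the leaves, $M=|f_u|$. Iterating Step 2 therefore gives
\[
 \Bigl|\sum_u\sigma_uf_ue^{ivu}\Bigr|^2\le\sum_u\sigma_u|f_u|^2(1-\gamma)^{n_2(u,v)}.
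\]
Fix $u$ with $n_1(u)\le bk/8$. If $n_2(u,v)\le bk/8$, then $v$ lies in an exceptional interval for all but at most $bk/4$ indices $j$. There are at most $2^k$ choices for this set of indices. Inside one interval of $\JJ_k$, such $v$ are thus covered by
\[
 2^k\delta^{-2k}\delta^{-Gbk/4}\le\delta^{-bn/2}
\]
intervals of $\JJ_0$. The support of $\kappa$ meets at most two intervals of $\JJ_k$, so
\[
 \int(1-\gamma)^{n_2(u,v)}\dd\kappa(v)\le(1-\gamma)^{bk/8}+2\delta^{bn/2}.
\]
This finishes the proof.
\end{proof}

\section{Spectrum of the Projections}\label{sec:proj}

Fix $q>1$. Until Theorem \ref{thm:uniform}, the measure $\mu$ is Bernoulli. Let
\[
 t=\liminf_{r\downarrow0}\frac{\log\sup_{v\in X_F}S_q(v,r)}{\log r}.
\]
Then $t\le q-1$, and $S_q(v,r)\lesssim r^s$ for each $s<t$. Choose a closed ball $B$ centered at the origin which contains the $1$-neighborhood of $X$ and satisfies $\fii_i(B)\subset B$ for all $i$. A \emph{line} will mean a set $\ell=P_v^{-1}(y)$ with $v\in X_F$. We say that $\iii$ \emph{meets} $\ell$ if $\fii_\iii(B)\cap\ell\ne\emptyset$. If $\iii\jjj$ meets $\ell$, then $\iii$ meets $\ell$ and $\jjj$ meets the line $\fii_\iii^{-1}(\ell)$.

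We first construct weights for H\"older's inequality that work in all directions at once.

\begin{lemma}\label{lem:weights}
For every $s<t$ there is $m\colon\Sigma_*\to(0,\infty)$ such that
\begin{enumerate}[(1)]
\item $\sum_{\iii\text{ meets }\ell}\mu(\iii)/m(\iii)\le1$ for every line $\ell$,
\item $\sum_{\iii\in\Sigma_*}\mu(\iii)m(\iii)^{q-1}\alpha_1(\iii)^{-s}<\infty$,
\item $m(\iii)\lesssim\alpha_1(\iii)^{s/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s<s'<t$ and a large $L$. In this proof, constants without the subscript $L$ do not depend on $L$. For $v\in X_F$ and $\jjj\in\Sigma_L$, let
\[
 m_v(\jjj)=\mu_v\bigl(B(P_v\fii_\jjj(0),C_1\alpha_1(\jjj))\bigr).
\]
Divide $\Sigma_L$ into $O(L)$ classes according to the dyadic size of $\alpha_1$, and put $r_L=\min_{\Sigma_L}\alpha_1$. Let $\ell$ be a line with parameter $v'$, where $|v-v'|\le r_L$. If $C_1$ is large and $\jjj,\jjj'$ are in the same class and meet $\ell$, then the ball defining $m_v(\jjj)$ contains $P_v\fii_{\jjj'}(X)$. So each class contributes at most $1$ to the first sum in
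\begin{equation}\label{eq:oneblock}
 \sum_{\jjj\in\Sigma_L\text{ meets }\ell}\frac{\mu(\jjj)}{m_v(\jjj)}\le CL,\qquad\sum_{\jjj\in\Sigma_L}\mu(\jjj)m_v(\jjj)^{q-1}\alpha_1(\jjj)^{-s'}\le CL.
\end{equation}
The second bound holds because the sum of $\mu(\jjj)m_v(\jjj)^{q-1}$ over the class with $\alpha_1\asymp r$ is $\lesssim S_q(v,r)\lesssim r^{s'}$. Similarly, $m_v(\jjj)\le C\alpha_1(\jjj)^{s'/q}$.

By \eqref{eq:dom}, there is a finite set $\mathcal V\subset X_F$ such that each $v'\in X_F$ has some $v\in\mathcal V$ with $|v_\kkk-v'_\kkk|\le r_L$ for all $\kkk\in\Sigma_*$. Write $\iii=\jjj_1\cdots\jjj_n\kkk$ with $\jjj_l\in\Sigma_L$ and $|\kkk|<L$, and set
\[
 m(\iii)=2L(2CL)^n\max_{v\in\mathcal V}\prod_{l=1}^nm_{v_{\jjj_1\cdots\jjj_{l-1}}}(\jjj_l).
\]
Iterating the first bound in \eqref{eq:oneblock}, we see that the words of this length contribute at most $2^{-n}/(2L)$ to the sum in (1). This proves (1). Iterating the other two bounds gives
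\[
 \sum_{\iii\in\Sigma_{nL+l}}\mu(\iii)m(\iii)^{q-1}\alpha_1(\iii)^{-s'}\le C_L(C'L)^{qn},\qquad m(\iii)\le C_L(C'L)^n\alpha_1(\iii)^{s'/q}
\]
for $0\le l<L$. As $\alpha_1(\iii)\le(\max_i\|A_i\|)^{nL}$, both (2) and (3) follow once $L$ is large.
\end{proof}

A \emph{kernel} is an even Schwartz function $\psi$ whose Fourier transform has compact support in $\R\setminus\{0\}$. Write $\psi_R(y)=R\psi(Ry)$ and
\[
 D_\psi(v,R)=R^{1-q}\|\psi_R*\mu_v\|_q^q.
\]
A change of variables shows that
\begin{equation}\label{eq:scaling}
 R^{1-q}\|\psi_R*(P_v\circ\fii_\iii)_*\mu\|_q^q=D_\psi(v_\iii,R|\lambda_\iii(v)|).
\end{equation}
The same identity holds for $\Phi(y)=(1+|y|)^{-2}$ in place of $\psi$. For $s<t$ and $R\gtrsim1$ we have $D_\Phi(v,R)\lesssim R^{-s}$. The next proposition improves this bound by averaging over a very short interval of directions.

\begin{prop}\label{prop:local}
Suppose that $t<T(q)$. For every $0<b<1$ there is $\eps>0$ with the following property. Let $\psi$ be a kernel, let $A\ge10$, let $K$ be sufficiently large, and let $K^{10}\le\xi\le K^A$. Let $\kappa$ be a measure on $X_F$ of mass at most one, whose support has diameter at most $K/\xi$, and which gives mass at most $K^{-b}$ to each interval of length $1/\xi$. Then
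\[
 \int D_\psi(v,\xi)\dd\kappa(v)\le K^{-\eps}\xi^{-t}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: parameters and weights.} Choose $c_1>0$ with $t+(q-1)c_1<T(q)$. Choose $0<c<1$ so that $\alpha_1(\iii)^{c_1}\le\alpha_2(\iii)^{2c}$ for all $\iii$. Let $G$ and $\eps_1$ be given by Proposition \ref{prop:FUP} for $b/3$ and $c$, and put $s_1=t-(q-1)\eps_1/2$. Take the weight of Lemma \ref{lem:weights} for $s_1$, and let $m_1$ be its maximum with $\mu\alpha_1^{-c_1}$. Then $m_1$ still satisfies (1) and (2) of the lemma, the latter by the choice of $c_1$. In addition, $\mu/m_1\le\alpha_2^{2c}$.

Let $\delta$ be small with $1/\delta\in\N$, let $n$ be the least multiple of $G$ with $\delta^n\le K^{-2}$, and let $\SSS=\SSS_2(\delta^n)$. Factor each $\iii\in\SSS$ as $\jjj_1\cdots\jjj_n$ with $\jjj_1\cdots\jjj_l\in\SSS_2(\delta^l)$, and put $\widetilde m(\iii)=\prod_lm_1(\jjj_l)$. Since $\alpha_2(\jjj_l)\lesssim\delta$, for small $\delta$ we have
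\begin{equation}\label{eq:branch}
 \mu(\jjj_l)/m_1(\jjj_l)\le\delta^c.
\end{equation}
By (2) and almost-multiplicativity, $\sum_{\iii\in\SSS}\mu(\iii)\widetilde m(\iii)^{q-1}\alpha_1(\iii)^{-s_1}\le C_2^n$, where $C_2$ does not depend on $\delta$. Fix $\delta$ so small that $C_2\delta^{(q-1)\eps_1/2}\le1$ and that Proposition \ref{prop:FUP} applies, with the constant $C_0$ found in Step 2. That constant depends only on the system.

Now let $s\in(s_1,t)$ be arbitrary, let $m$ be the weight of Lemma \ref{lem:weights} for $s$, and define
\[
 m'(\iii)=\max\{m(\iii),\delta^{\eps_1n}\widetilde m(\iii)\},\qquad\sigma_\iii=\mu(\iii)/m'(\iii).
\]
On $\SSS$ we have $\alpha_1^{s_1-s}\lesssim\delta^{-n(t-s_1)}$. So the choices of $s_1$ and $\delta$ give
\begin{equation}\label{eq:mprime}
 \sum_{\iii\in\SSS}\mu(\iii)m'(\iii)^{q-1}\alpha_1(\iii)^{-s}\lesssim1.
\end{equation}

\emph{Step 2: one strip.} Fix $v_0$ in the support of $\kappa$, and partition $\R$ into intervals $I$ of length $K^2/\xi\le K^{-8}$. Let $\mu^I$ be the restriction of $\mu$ to the strip $P_{v_0}^{-1}(I)$, and let $\mu^{I,\iii}$ be the restriction of $\mu^I$ to $\fii_\iii(X)$. As before, a subscript $v$ denotes the image under $P_v$.

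Let $\SSS_I$ be the set of $\iii\in\SSS$ for which $\fii_\iii(X)$ intersects the strip, and let $u_\iii$ be the second coordinate of a point of the intersection. The strip is much thinner than $\delta^n$. Hence every $\iii\in\SSS_I$ meets its central line, and so $\sum_{\SSS_I}\sigma_\iii\le1$. Group the points $u_\iii$ according to the prefix of $\iii$ in $\SSS_2(\delta^l)$. By \eqref{eq:sep} and \eqref{eq:geom}, the groups have diameter $\lesssim\delta^l$ and mutual distances $\gtrsim\delta^l$. Give the group of $\jjj_1\cdots\jjj_l$ the weight
\[
 \omega=\prod_{j\le l}\frac{\mu(\jjj_j)}{m_1(\jjj_j)}.
\]
By Lemma \ref{lem:weights}(1) and \eqref{eq:branch}, this is a $(C_0,\delta,c)$-tree. Moreover, $\sigma_\iii\le\delta^{-\eps_1n}\omega(\{u_\iii\})$.

Consider the operator
\[
 \mathcal T(f_\iii)(v,y)=\sum_{\iii\in\SSS_I}\sigma_\iii(\psi_\xi*f_\iii)(y-(v-v_0)u_\iii)
\]
from $L^p(\sigma\times\mathrm dy)$ to $L^p(\kappa\times\mathrm dy)$. For $p\in\{1,\infty\}$, its norm is at most $\|\psi\|_1$. For $p=2$, take the Fourier transform in $y$; only frequencies $|\zeta|\asymp\xi$ occur. The image of $\kappa$ under $v\mapsto-\zeta(v-v_0)$ is supported on an interval of length $O(K)\le\delta^{G-n}$, and it gives mass $O(K^{-b})\le\delta^{bn/3}$ to unit intervals. Proposition \ref{prop:FUP} and Plancherel's theorem thus bound the $L^2$ norm by $O(\delta^{\eps_2n/2})$. By the Riesz--Thorin theorem,
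\begin{equation}\label{eq:RT}
 \int\|\mathcal T(f_\iii)(v,\cdot)\|_q^q\dd\kappa(v)\lesssim K^{-2\eps}\sum_{\iii\in\SSS_I}\sigma_\iii\|f_\iii\|_q^q
\end{equation}
for some $0<\eps<\frac12$ which does not depend on $s$, $\psi$, or $A$.

Choose a kernel $\psi'$ with $\psi*\psi'=\psi$, and take $f_\iii=\sigma_\iii^{-1}\psi'_\xi*\mu^{I,\iii}_{v_0}$. For $x$ in the support of $\mu^{I,\iii}$ we have $|x_2-u_\iii|\lesssim K^{-2}$ by \eqref{eq:geom}. For $v$ in the support of $\kappa$, it follows that
\[
 |P_vx-P_{v_0}x-(v-v_0)u_\iii|\lesssim K^{-1}\xi^{-1}.
\]
Therefore $|\psi_\xi*\mu^I_v-\mathcal T(f_\iii)(v,\cdot)|\lesssim K^{-1}\Phi_\xi*\mu^I_v$, and \eqref{eq:RT} gives
\begin{equation}\label{eq:strip}
\begin{split}
 \int\|\psi_\xi*\mu_v^I\|_q^q\dd\kappa(v)\lesssim{}&K^{-2\eps}\sum_{\iii\in\SSS}\sigma_\iii^{1-q}\|\Phi_\xi*\mu^{I,\iii}_{v_0}\|_q^q\\
 &+K^{-q}\int\|\Phi_\xi*\mu_v^I\|_q^q\dd\kappa(v).
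\end{split}
\end{equation}

\emph{Step 3: summing over the strips.} The measure $\mu^I_v$ is supported within $O(K/\xi)$ of $I$. So, for every $M$, the $L^q$ norm of $\psi_\xi*\mu^I_v$ outside $3I$ is $\lesssim\xi K^{-M}\mu^I(X)$. As $\xi\le K^A$, these tails are negligible. Up to them, $\|\psi_\xi*\mu_v\|_q^q\lesssim\sum_I\|\psi_\xi*\mu_v^I\|_q^q$.

On the right of \eqref{eq:strip} all functions are non-negative, so the sum over $I$ of the $q$-th powers is at most the $q$-th power of the sum. Using \eqref{eq:scaling} and \eqref{eq:mprime}, we get
\[
 \int D_\psi(v,\xi)\dd\kappa(v)\lesssim K^{-2\eps}\sum_{\iii\in\SSS}\sigma_\iii^{1-q}\mu(\iii)^q(\xi\alpha_1(\iii))^{-s}+K^{-q}\xi^{-s}\lesssim K^{-2\eps}\xi^{-s}.
\]
It remains to choose $s$ with $A(t-s)<\eps/2$.
\end{proof}

The self-affinity of $\mu$ supplies the averaging, even if we start from a single direction.

\begin{prop}\label{prop:decay}
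If $t<\min\{T(q),q\beta\}$, then there is $\eps>0$ such that $D_\psi(v,R)\lesssim R^{-t-\eps}$ for every kernel $\psi$, all $v\in X_F$, and all $R\ge1$.
\end{prop}

\begin{proof}
Since $t/q<\beta$, there are $C_*,c_*>0$ such that, for large $k$,
\begin{equation}\label{eq:frost}
 \sum_{\iii\in\Sigma_k,\ |v_\iii-v'|\le e^{-C_*k}}\mu(\iii)\alpha_1(\iii)^{-t/q}\le e^{-c_*k},\qquad v,v'\in X_F.
\end{equation}
We may assume that $c_*<C_*$ and that $R$ is large. Put $k=\lfloor c_2\log R\rfloor$ and $K=e^{2C_*k}$, where $c_2>0$ is a small constant. For a power $r$ of $2$, let $\WW_r=\{\iii\in\Sigma_k:r\le\alpha_1(\iii)<2r\}$; only $O(k)$ of these sets are non-empty. The words $\iii\jjj$ with
\[
 \iii\in\WW_r,\qquad\jjj\in\SSS_2(K/(Rr))
\]
form a partition of $\Sigma$. Write $\xi=\xi(r,\jjj)=Rr\alpha_1(\jjj)$. Then $R|\lambda_{\iii\jjj}(v)|\asymp\xi\asymp K/\roo(\jjj)$. If $c_2$ is small, then $\alpha_2(\jjj)\le R^{-1/2}$, and domination gives $K^{11}\le\xi\le R\le K^A$ for a constant $A$.

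Let $s<t$ and let $m$ be as in Lemma \ref{lem:weights}. For any line, the sum of $\mu(\iii\jjj)/(m(\iii)m(\jjj))$ over the words $\iii\jjj$ meeting it is at most one. Outside $P_v\fii_{\iii\jjj}(B)$, the function $\psi_R*(P_v\circ\fii_{\iii\jjj})_*\mu$ has $L^q$ norm $O(R^{-M})$ for every $M$, because $\xi$ is at least a fixed positive power of $R$. Applying H\"older's inequality at each point, and then \eqref{eq:scaling}, we get
\begin{equation}\label{eq:stage}
 D_\psi(v,R)\lesssim\sum_r\sum_\jjj\mu(\jjj)m(\jjj)^{q-1}\sum_{\iii\in\WW_r}\mu(\iii)m(\iii)^{q-1}D_{\psi'}(v_{\iii\jjj},\xi)+R^{-M}.
\end{equation}
Here $\psi'$ is a kernel whose Fourier transform equals one on a large enough annulus. By Young's inequality, this allows us to replace the frequency $R|\lambda_{\iii\jjj}(v)|$ by $\xi$.

Fix $r$ and $\jjj$, and let $\kappa$ put mass $\mu(\iii)m(\iii)^{q-1}\alpha_1(\iii)^{-s}$ at $v_{\iii\jjj}$ for each $\iii\in\WW_r$. Its total mass is $\lesssim1$. By \eqref{eq:dom}, its support has diameter $\lesssim\roo(\jjj)\asymp K/\xi$. If the $v_{\iii\jjj}$ lie in an interval of length $1/\xi$, then the $v_\iii$ lie in an interval of length $O(1/K)$. By Lemma \ref{lem:weights}(3), each mass is $\lesssim\mu(\iii)\alpha_1(\iii)^{-t/q}$. So \eqref{eq:frost} shows that such an interval has measure $\lesssim K^{-c_*/(2C_*)}$.

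We may thus apply Proposition \ref{prop:local} to a constant multiple of $\kappa$, with $b=c_*/(3C_*)$ and a constant multiple of $K$. It bounds the inner sum in \eqref{eq:stage} by a constant times
\[
 r^sK^{-\eps}\xi^{-s}=K^{-\eps}R^{-s}\alpha_1(\jjj)^{-s}.
\]
Lemma \ref{lem:weights}(2) now gives $D_\psi(v,R)\lesssim kK^{-\eps}R^{-s}$. Since $K\asymp R^{2C_*c_2}$ and none of $\eps$, $C_*$, $c_2$ depends on $s$, we finish by taking $s$ close to $t$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Let $\mu$ be quasi-Bernoulli and let $q>1$. For every $s<\min\{q-1,T(q),q\beta\}$, we have $S_q(v,r)\lesssim r^s$ uniformly in $v\in X_F$. If $\mu$ is Bernoulli and $q-1<\min\{T(q),q\beta\}$, then each $\mu_v$, $v\in X_F$, has a density $g_v$, and for some $\eps>0$
\begin{equation}\label{eq:besov}
 \|g_v\|_q\lesssim1,\qquad\|g_v(\cdot+z)-g_v\|_q\lesssim|z|^\eps.
\end{equation}
\end{theorem}

\begin{proof}
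First let $\mu$ be Bernoulli, and suppose that $t<\min\{T(q),q\beta\}$. Choose an even Schwartz function $\phi$ such that $\hat\phi$ has compact support and equals one near the origin. Then $\psi=\phi-\phi_{1/2}$ is a kernel, and $\phi_{2^n}=\phi+\sum_{j=1}^n\psi_{2^j}$. By Proposition \ref{prop:decay},
\begin{equation}\label{eq:LP}
 \|\psi_{2^j}*\mu_v\|_q\lesssim2^{j(q-1-t-\eps)/q}.
\end{equation}
Take a non-negative Schwartz function $\phi'$ with $\phi'(0)>0$ and $\phi'*\phi=\phi'$. Then
\[
 S_q(v,2^{-n})\lesssim2^{n(1-q)}\|\phi'_{2^n}*\mu_v\|_q^q\lesssim2^{n(1-q)}\|\phi_{2^n}*\mu_v\|_q^q.
\]
If $t<q-1$, then summing \eqref{eq:LP} gives $S_q(v,r)\lesssim r^{t+\eps'}$ for some $\eps'>0$, contrary to the definition of $t$. Hence $t=q-1$. Now \eqref{eq:LP} is summable, and together with Bernstein's inequality it yields \eqref{eq:besov}. As $t\le q-1$ always holds, both claims follow for Bernoulli measures.

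For a general $\mu$, we apply this to $\mu^{(L)}$. By \eqref{eq:block}, the function $T$ of $\mu^{(L)}$ converges to that of $\mu$ as $L\to\infty$, and the lower limit of the exponents $\beta$ is at least that of $\mu$. Decompose $\mu$ into cylinders of the $L$-th iterate with $\alpha_1\asymp r$, and use \eqref{eq:block} again. This shows that $S_q(v,r)$ is at most $C_Lr^{-C/L}$ times the corresponding sum for $\mu^{(L)}$, with $C$ independent of $L$. Let $L\to\infty$.
\end{proof}

In particular, for $0<q<q_0$ and every $\eps>0$, Theorem \ref{thm:uniform} and Lemma \ref{lem:trivial} give
\begin{equation}\label{eq:key}
 S_q(v,r)\lesssim r^{\theta(q)-\eps},\qquad v\in X_F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The first claim follows from \eqref{eq:key} and Lemma \ref{lem:trivial}. In (1), pick $q<q'<q_0$ with $T(q')>q'-1$. Then $1-1/q<1-1/q'\le\beta$, so Theorem \ref{thm:uniform} applies.

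In (2), the bound \eqref{eq:besov} holds for $q$ close to $1$. Hence $\|\psi_R*\mu_v\|_1\lesssim R^{-\eps}$ for $v\in X_F$, where $\psi$ is as in the previous proof and $\eps<1$. We pass to other directions by the scale invariance of this $L^1$ norm, which is also exploited in \cite{ARHW,JS}. Let $v\in Y$, let $c>0$ be small, and let $\iii\in\SSS_1(R^{c-1})$. Then $R|\lambda_\iii(v)|\asymp R^c$, and $v_\iii$ lies within $O(\roo(\iii))\lesssim R^{-2c}$ of $X_F$. Replacing $v_\iii$ by a nearest point of $X_F$ costs $O(R^{-c})$ in each term below, so
\[
 \|\psi_R*\mu_v\|_1\le\sum_{\iii\in\SSS_1(R^{c-1})}\mu(\iii)\|\psi_{R|\lambda_\iii(v)|}*\mu_{v_\iii}\|_1\lesssim R^{-c\eps}.
\]
Summing over dyadic $R$ shows that $\mu_v$ is absolutely continuous.

For a general $V$, it now suffices to show that almost every infinite word has a prefix $\iii$ with $A_\iii^{-1}V\in Y$. A word with no such prefix has $V\in A_\iii\CC$ for all its prefixes $\iii$. If two of the sets $A_\jjj\CC$, $\jjj\in\Sigma_L$, are disjoint for some $L$, then one block is excluded at every step, and these words form a null set. Otherwise the sets $A_\jjj\CC$ shrink to a single line $V_0$, which is invariant under all the $A_i$, and such words exist only for $V=V_0$.
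\end{proof}

\section{Multifractal Formalism}\label{sec:MF}

We need two general inequalities. For $q>0$, cover the relevant points by the tripled dyadic squares of side $r$ that have measure at least $r^{s+\eps}$. This gives
\begin{equation}\label{eq:general}
 \dimh(\{x:\ldimloc(\mu,x)\le s\})\le qs-\tau(\mu,q),
\end{equation}
and the set is empty if the right side is negative. For $q>1$, the lower Hausdorff dimension of any compactly supported probability measure $\nu$ satisfies $\ldimh(\nu)\ge\tau(\nu,q)/(q-1)$; see \cite{FLR}.

\begin{prop}\label{prop:Lq}
For $0<q<q_0$ we have $\tau(\mu,q)\ge\ttau(q)$, with equality if $q\ge1$. Furthermore, every fully supported invariant quasi-Bernoulli measure $\nu$ satisfies
\begin{equation}\label{eq:dimnu}
 \ldimh(\nu)\ge\frac{h+\min\{1,h/\chi_1\}(\chi_2-\chi_1)}{\chi_2}.
\end{equation}
\end{prop}

\begin{proof}
Fix $v\in X_F$. By \eqref{eq:sep} and \eqref{eq:geom}, the sum of $\mu(Q)^q$ over the grid squares $Q$ of side $r$ is comparable to
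\[
 \sum_{\iii\in\SSS_2(r)}\mu(\iii)^qS_q(v_\iii,\roo(\iii)).
\]
Since $P(\Psi_q)=0$, we have $\sum_{\iii\in\SSS_2(r)}\mu(\iii)^q\roo(\iii)^{\theta(q)}\asymp r^{\ttau(q)}$. The first claim follows from \eqref{eq:key} and Lemma \ref{lem:trivial}. Applying it to $\nu$ and letting $q\downarrow1$, we see that $\ldimh(\nu)$ is at least the value of $\ttau'_+(1)$ for $\nu$. By \eqref{eq:deriv}, this is the right side of \eqref{eq:dimnu}.
\end{proof}

The bound \eqref{eq:dimnu} is known from \cite{BHR}. To treat case (II) of Lemma \ref{lem:regimes}, we need to know that the projections are rarely too small. In the next two lemmas, $r$ is a small power of $2$ and all intervals are dyadic.

\begin{lemma}\label{lem:low1}
Let $\eta$ be a fully supported Bernoulli measure with $h(\eta)>\chi_1(\eta)$. For every $\eps>0$ there is $c>0$ such that, for each $v\in X_F$, all but $O(r^{c-1})$ of the intervals $J$ of length $r$ meeting $P_v(X)$ satisfy $\eta_v(J)\ge r^{1+\eps}$.
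\end{lemma}

\begin{proof}
For $q$ close to $1$, the densities of the $\eta_v$ satisfy \eqref{eq:besov}, say with exponent $\eps_0$. To each interval $I$ with $|I|\le1$ we assign disjoint proper subintervals $I'$, its \emph{successors}. They will have the following two properties, with constants $C,\gamma,c_0>0$ independent of $I$ and $v$:
\begin{enumerate}[(a)]
\item $\sum_{I'}|I'|^{1-\gamma}\le(1-c_0)|I|^{1-\gamma}$;
\item if $J\subset I$ meets $P_v(X)$, has $|J|\le|I|/8$, and lies in no successor, then $\eta_v(J)\gtrsim|I|^C|J|$.
\end{enumerate}

If $I\cap P_v(X)$ is contained in the two end intervals of length $|I|/8$, we take these as the successors. Otherwise there is a word $\iii$ with $P_v\fii_\iii(X)\subset I$ and $\alpha_1(\iii)\asymp|I|$. Let $F$ be $|I|$ times the density of $(P_v\circ\fii_\iii)_*\eta$, and let $F_k$ be its average over the subintervals of length $2^{-k}|I|$. Then $F_0=1$, and \eqref{eq:besov} gives
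\[
 \int_IF^q\lesssim|I|,\qquad\int_I|F_k-F_{k-1}|\lesssim2^{-\eps_0k}|I|.
\]
Put $l_k=\frac14(1+2^{-\eps_0k/2})$. As successors, take the maximal subintervals, of any length $2^{-k}|I|$, on which $F_k\le l_k$.

On a successor of generation $k$ we have $F_{k-1}-F_k>l_{k-1}-l_k$. So these successors have total length $\lesssim2^{-\eps_0k/2}|I|$. The integral of $F$ over all successors is at most $|I|/2$. By H\"older's inequality, they therefore omit a fixed proportion of $I$. These two facts give (a) for small $\gamma$. If $J$ lies in no successor, then the average of $F$ on $J$ exceeds $\frac14$. Thus $\eta_v(J)\ge\eta(\iii)|J|/(4|I|)$, which gives (b).

Start from the unit intervals meeting $P_v(X)$ and take successors repeatedly. By (a), the resulting family satisfies $\sum|I|^{1-\gamma}\lesssim1$. Its members of length at most $r^{\eps'}$ thus have total length $\lesssim r^{\gamma\eps'}$, and they contain $O(r^{\gamma\eps'-1})$ intervals of length $r$. For any other $J$ of length $r$ meeting $P_v(X)$, apply (b) to the smallest member containing $J$. This gives $\eta_v(J)\gtrsim r^{1+C\eps'}$. Take $0<\eps'<\min\{1,\eps/C\}$.
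\end{proof}

\begin{lemma}\label{lem:low2}
Suppose that $p_*>0$. For every $\eps>0$ there is $c>0$ such that, for each $v\in X_F$, all but $O(r^{c-1})$ of the intervals $J$ of length $r$ meeting $P_v(X)$ satisfy $\mu_v(3J)\ge r^{a+\eps}$.
\end{lemma}

\begin{proof}
Let $b=a-1+\eps/2$. By \eqref{eq:a}, for $p$ slightly smaller than $p_*$ the measure $\nu_p$ satisfies
\[
 h>\chi_1,\qquad H-h<b\chi_1.
\]
For large $L$, the same holds for the Bernoulli measure $\eta=\nu_p^{(L)}$. We work with the $L$-th iterate from now on.

The pressure of $\eta^{1+z}\mu^{-z}\alpha_1^{bz}$ vanishes at $z=0$, and its derivative there is $H-h-b\chi_1<0$. So there are $z,c_1>0$ with
\[
 \sum_\iii\eta(\iii)^{1+z}\mu(\iii)^{-z}\alpha_1(\iii)^{bz-c_1}<\infty.
\]
Partition $\Sigma$ into cylinders with $\alpha_1\asymp r$ whose projections have diameter at most $r$. Call such a cylinder \emph{light} if $\mu(\iii)<r^b\eta(\iii)$. By the last display, the light cylinders have total $\eta$-measure $\lesssim r^{c_1}$.

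Let $0<\eps'<\min\{\eps,c_1\}/2$. Discard the intervals excluded by Lemma \ref{lem:low1} for $\eps'$. Discard also the $O(r^{c_1-1-\eps'})$ intervals to which the light cylinders contribute $\eta$-mass at least $\frac12r^{1+\eps'}$. Every remaining $J$ satisfies $\mu_v(3J)\ge\frac12r^{b+1+\eps'}\ge r^{a+\eps}$.
\end{proof}

In the next two propositions, $0<q<q_0$, $q\ne1$, and $s$, $f$, $\nu$ are as in Lemma \ref{lem:regimes}. The last paragraph of the following proof is an argument of Barral and Feng \cite{BF1}. In case (I) with $q<1$, that argument and \cite{BHR} already suffice.

\begin{prop}\label{prop:holds}
If \eqref{eq:window} does not hold, then $\dimh(X(\mu,s))=f$ and $\tau(\mu,q)=\ttau(q)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:regimes} and \eqref{eq:dimnu}, we have $\ldimh(\nu)\ge f$. We claim that the upper local dimension of $\mu$ is at most $s$ at $\nu$-almost every point $x$. Let $\iii_n$ be the prefix of length $n$ of $x$. By the subadditive ergodic theorem, $-\frac1n\log\mu(\iii_n)\to H$ and $-\frac1n\log\alpha_k(\iii_n)\to\chi_k$ almost surely. In case (I), the claim follows because $\mu(B(x,C\alpha_1(\iii_n)))\ge\mu(\iii_n)$.

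In case (II), we have $h\ge\chi_1$. Fix $\eps>0$, and let $E(v,r)$ be the union of the $O(r^{c-1})$ intervals excluded in Lemma \ref{lem:low2}. The function $T$ associated with $\nu$ has derivative $h/\chi_1\ge1$ at $1$. So \eqref{eq:key}, applied to $\nu$ with some $q'>1$ close to $1$, gives $\sum_J\nu_v(J)^{q'}\lesssim r^{(q'-1)(1-c/2)}$. By H\"older's inequality,
\[
 \nu_v(E(v,r))\lesssim r^{c(q'-1)/(2q')}.
\]
Fix $v\in X_F$, and let $r(\iii)$ be the power of $2$ in $(\roo(\iii)/2,\roo(\iii)]$. Since $\nu$ is quasi-Bernoulli and $\roo$ decays exponentially, the event
\[
 P_{v_{\iii_n}}(\fii_{\iii_n}^{-1}x)\in E(v_{\iii_n},r(\iii_n))
\]
has exponentially small $\nu$-measure. By the Borel--Cantelli lemma and \eqref{eq:ball}, almost surely
\[
 \mu(B(x,C\alpha_2(\iii_n)))\gtrsim\mu(\iii_n)\roo(\iii_n)^{a+\eps}
\]
for all large $n$. The upper local dimension is thus at most $(H+(a+\eps)(\chi_2-\chi_1))/\chi_2$. The claim follows by letting $\eps\downarrow0$.

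For $s'<s$, by \eqref{eq:general} and Proposition \ref{prop:Lq}, the set where $\ldimloc(\mu,x)\le s'$ has dimension at most $qs'-\ttau(q)<f$. It is therefore $\nu$-null. Hence $\nu(X(\mu,s))=1$, and
\[
 f\le\dimh(X(\mu,s))\le qs-\tau(\mu,q)\le qs-\ttau(q)=f.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:fails}
If \eqref{eq:window} holds, then $\dimh(X(\mu,s))<f$.
\end{prop}

\begin{proof}
Here $0<f<1$ and $\Psi_q=\mu^q\roo^{q-1}\alpha_2^{f-qs}$. Put $\gamma=(1-f)/(2q)$, fix $v\in X_F$, and choose $q<q'<q_0$ with $T(q')>q'-1$. Call a grid interval $I$ of length $\roo(\iii)$ \emph{dense} for $\iii$ if $\mu_{v_\iii}(I)\ge\roo(\iii)^{1-\gamma}$. By \eqref{eq:key} for $q'$,
\begin{equation}\label{eq:dense}
 \sum_{I\text{ dense}}\mu_{v_\iii}(I)^q\le\roo(\iii)^{-(1-\gamma)(q'-q)}S_{q'}(v_\iii,\roo(\iii))\lesssim\roo(\iii)^{q-1+\gamma(q'-q)/2}.
\end{equation}

Let $\eps>0$ and $x\in X(\mu,s)$. By \eqref{eq:ball}, for every sufficiently long prefix $\iii$ of $x$, there is a grid interval $I$ of length $\roo(\iii)$ with
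\begin{equation}\label{eq:pair}
 P_{v_\iii}(\fii_\iii^{-1}x)\in7I,\qquad\mu(\iii)\mu_{v_\iii}(I)\ge\alpha_2(\iii)^{s+\eps}.
\end{equation}
If $I$ is dense, we cover $x$ by $\fii_\iii(X\cap P_{v_\iii}^{-1}(7I))$, which has diameter $\lesssim\alpha_2(\iii)$ by \eqref{eq:geom}. By \eqref{eq:dense} and \eqref{eq:pair}, the $(f-\eps)$-th powers of these diameters, for a given $\iii$, sum to
\[
 \lesssim\Psi_q(\iii)\,\alpha_2(\iii)^{-(1+q)\eps}\roo(\iii)^{\gamma(q'-q)/2}.
\]
If $I$ is not dense, we cover $x$ by $\fii_\iii(X)$. In this case $\mu(\iii)\roo(\iii)^{1-\gamma}\ge\alpha_2(\iii)^{s+\eps}$, so
\begin{align*}
 \alpha_1(\iii)^{f-\eps}&\le\alpha_1(\iii)^{f-\eps}\bigl(\mu(\iii)\roo(\iii)^{1-\gamma}\alpha_2(\iii)^{-s-\eps}\bigr)^q\\
 &\le\Psi_q(\iii)\,\alpha_2(\iii)^{-(1+q)\eps}\roo(\iii)^{(1-f)/2}.
\end{align*}
We have $\sum_{\Sigma_n}\Psi_q\asymp1$, and $\roo$ decays exponentially. So for small $\eps$ both bounds are summable over $\Sigma_*$. Hence $\mathcal H^{f-\eps}(X(\mu,s))=0$.
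\end{proof}

We can now collect the proofs of the remaining statements from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The identity $\tau(\mu,q)=\ttau(q)$ follows from Proposition \ref{prop:Lq} for $q\ge1$, and from Proposition \ref{prop:holds} for $q<1$. The concave function $\tau(\mu,\cdot)$ therefore has right derivative $s$ at $q$, and so $\inf_p\{ps-\tau(\mu,p)\}=qs-\ttau(q)$. Now apply Propositions \ref{prop:holds} and \ref{prop:fails}.
\end{proof}

The case \eqref{eq:window} occurs whenever $T'(1)>1$ and $T(q_1)=q_1-1$ for some $1<q_1<q_0$. Indeed, concavity then gives $T'(q_1)<1$, so $g(q_1)<1$. By continuity, $h<\chi_1$ for all $q$ slightly smaller than $q_1$.

\begin{proof}[Proof of Corollary \ref{cor:BKK}]
If $s_q<1$, then $\tau=T$ near $q$. For $q<1$ we have $g(q)<1$, and for $q>1$ we have $T(q)<q-1$. So we are in case (I) of Lemma \ref{lem:regimes}, where $\ttau=T$.

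If $1<s_q<2$, then $\tau$ is defined near $q$ by \eqref{eq:ttau} with $q-1$ in place of $\theta(q)$. For $q>1$, we have $T(q)>q-1$, so $\ttau=\tau$ near $q$, and \eqref{eq:window} fails by hypothesis. For $q<1$ and $T'(1)\ge1$, concavity gives $\theta(p)=p-1$ on $(0,1]$, and again $\ttau=\tau$ near $q$. In all these cases Theorem \ref{thm:main} gives \eqref{eq:BKK}. Finally, for $q<1$ and $T'(1)<1$, we have $\theta(q)>q-1$. Then $\tau(\mu,q)=\ttau(q)>\tau(q)$, and \eqref{eq:general} rules out \eqref{eq:BKK}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $b=4$ if $I=(0,1)$, and $b=1$ if $I=(1,2)$. Let $k$ be a large integer and put $r=k^{-4b}$. Choose $k^3+1$ disjoint closed vertical strips of width $2r$ in the unit square. In each of the first $k^3$ strips, place $k^4$ disjoint, vertically aligned images of the square, with linear part $\operatorname{diag}(r,r^2)$. In the last strip place one image, indexed by $0$, with linear part
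\[
 A_0=\begin{pmatrix}r&r\\0&r^2\end{pmatrix}.
\]
Then $\alpha_1\asymp r^n$ and $\alpha_2\asymp r^{2n}$ on $\Sigma_n$. The set $X_F$ contains the directions of $(0,1)$ and $(1,r-1)$, so the standing assumptions hold. Let $\mu$ be the Bernoulli measure giving weight $p_0=k^{-7(1-1/Q)}$ to the letter $0$, and weight $p=(1-p_0)k^{-7}$ to every other letter.

Let $X'$ be the carpet generated by the diagonal maps. These maps fix the direction $v=0$, and the strips are disjoint. Hence $\mu_0(B(y,r^n))\asymp(k^4p)^n$ for $y\in P_0(X')$. By \eqref{eq:ball}, at every point of $X'$ the measure $\mu$ has local dimension
\[
 s^{(k)}=\frac{\log(k^4p^2)}{\log r^2},
\]
which tends to $5/(4b)$ as $k\to\infty$. The same computation with $p=k^{-7}$ shows that the uniform measure on $X'$ has local dimension $5/(4b)$ everywhere on $X'$. Therefore $\dimh(X(\mu,s^{(k)}))\ge5/(4b)$.

The equilibrium state defining $\tau(q)$ is Bernoulli, with weights proportional to $p_0^q$ and $p^q$. We parametrize $q$ by the weight $x$ of the letter $0$, so that
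\[
 \frac{x}{1-x}=k^{7q/Q-7}(1-p_0)^{-q}.
\]
We have $\chi_2=2\chi_1=8b\log k$. As $k\to\infty$, uniformly for $x$ in compact subsets of $(0,1)$,
\[
 q\to Q,\qquad\frac{H}{\log k}\to7-\frac{7x}{Q},\qquad\frac{h}{\log k}\to7-7x,\qquad\frac{T(q)}{q-1}\to\frac7{4b}.
\]
If $b=4$, then $s_q\to7/16$, and $\tau'(q)=H/\chi_1$. By the intermediate value theorem, $\tau'(q)=s^{(k)}$ for some $x=x_k\to2Q/7$. For this choice,
\[
 q\tau'(q)-\tau(q)=\frac h{\chi_1}\to\frac{7-2Q}{16}\in\Bigl(0,\frac5{16}\Bigr).
\]
If $b=1$, then $s_q\to11/8$, and $\tau'(q)=1+(H-\chi_1)/\chi_2$. Now $\tau'(q)=s^{(k)}$ for some $x=x_k\to Q/7$, and
\[
 q\tau'(q)-\tau(q)=1+\frac{h-\chi_1}{\chi_2}\to\frac{11-Q}{8}\in\Bigl(1,\frac54\Bigr).
\]
In both cases the limit is smaller than $5/(4b)$, so any large $k$ gives the required example.
\end{proof}

\end{document}
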